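\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\distr}{\mathscr{D}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Qz}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\trace}{tr}

\title{A short proof of the curvature expansion in contact geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Agrachev, Barilari and Rizzi proved that the canonical curvatures of a contact sub-Riemannian manifold can be read from the Laurent expansion of the horizontal Hessian of the geodesic cost. We give a short proof of their theorem. One integration by parts yields an exact formula for this Hessian as a geometric series in the curvature. The first two terms of the series give all the required coefficients, by a computation that is carried out in full.
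\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Curvature can be attached to a sub-Riemannian geodesic in two ways. One can put the Jacobi equation in normal form and take its coefficients \cite{AZ,ZL}, or one can expand the second derivatives of the squared distance for small times \cite{memoir}. The main result of Agrachev, Barilari and Rizzi in \cite{contact} is that, on a contact manifold, the second set of invariants determines the first through explicit formulas.

Their proof solves a matrix Cauchy problem up to order nine and then inverts a matrix series that is singular at the origin. These computations are long, and only their outcome is printed. In this paper we prove the same result by an argument that needs two Taylor derivatives of the curvature and no singular inversion.

\subsection{The contact setting}

Let $M$ be a connected manifold of dimension $2d+1$, with $d\geq1$, and let $\omega$ be a contact form on it. A smooth scalar product $g$ on $\distr=\ker\omega$ determines a sub-Riemannian distance $\dist$ and a Hamiltonian $H:T^*M\to\R$, given by $H(\lambda)=\frac12\|\lambda|_{\distr}\|^2$. The identity
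\[
g(X,JY)=d\omega(X,Y),\qquad X,Y\in\distr,
\]
defines an invertible skew-symmetric endomorphism $J$ of $\distr$. We do not need the condition $J^2=-\id$ assumed in \cite{contact}.

Every non-constant geodesic has the form $\gamma(t)=\pi(e^{t\vec H}(\lambda))$, where $\pi:T^*M\to M$ is the projection and $H(\lambda)\neq0$ (see \cite{ABB}). We fix one such geodesic, of arbitrary speed, and set $x_0=\gamma(0)$.

\subsection{The expansion and its singular term}

The \emph{geodesic cost} of $\gamma$ is
\[
c_t(x):=-\frac1{2t}\dist^2(x,\gamma(t)).
\]
For small $t>0$ it is smooth near $x_0$, and $d_{x_0}c_t=\lambda$. Thus $x_0$ is a critical point of $\dot c_t=\partial_tc_t$, and there is a unique symmetric operator $\QQ_\lambda(t)$ on $\distr_{x_0}$ such that
\[
g(\QQ_\lambda(t)v,v)=d^2_{x_0}\dot c_t(v,v),\qquad v\in\distr_{x_0}.
\]
We decompose $\distr_{x_0}$ as the orthogonal sum of
\[
S^b:=\spn\{J\dot\gamma(0)\},\qquad S^c:=\{v\in\distr_{x_0}\mid d\omega(v,\dot\gamma(0))=0\}.
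\]
The two theorems below collect the three statements of \cite[Sec.~4.2]{contact}.

\begin{theorem}\label{t:A}
The map $t\mapsto t^2\QQ_\lambda(t)$ is smooth up to $t=0$. There are symmetric operators $\Qz_\lambda$ and $\QQ^{(i)}_\lambda$ such that, for every $m\geq0$,
\[
\QQ_\lambda(t)=\frac1{t^2}\Qz_\lambda+\sum_{i=0}^m\QQ_\lambda^{(i)}t^i+O(t^{m+1}).
\]
The operator $\Qz_\lambda$ equals $4\id$ on $S^b$ and $\id$ on $S^c$. In particular $\Qz_\lambda\geq\id$, $\spec\Qz_\lambda=\{1,4\}$ and $\trace\Qz_\lambda=2d+3$.
\end{theorem}

\subsection{Relation with the canonical curvature}

In a canonical frame (see Section~\ref{s:frame}), the only variable coefficient of the Jacobi equation is the symmetric matrix
\begin{equation}\label{eq:R}
R(t)=\begin{pmatrix}R_{aa}&0&R_{ac}\\0&R_{bb}&R_{bc}\\R_{ca}&R_{cb}&R_{cc}\end{pmatrix},
\end{equation}
which represents the \emph{canonical curvature}. The blocks $a,b,c$ have sizes $1,1,2d-1$. At $t=0$ the last two correspond to $S^b$ and $S^c$.

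\begin{theorem}\label{t:B}
In a canonical frame, with $R$ and its derivatives evaluated at $t=0$, we have
\[
\QQ^{(0)}_\lambda=\begin{pmatrix}\frac2{15}R_{bb}&\frac1{12}R_{bc}\\[3pt]\frac1{12}R_{cb}&\frac13R_{cc}\end{pmatrix},\qquad
\QQ^{(1)}_\lambda=\begin{pmatrix}\frac1{15}\dot R_{bb}&\frac1{10}R_{ac}-\frac1{30}\dot R_{bc}\\[3pt]\frac1{10}R_{ca}-\frac1{30}\dot R_{cb}&\frac16\dot R_{cc}\end{pmatrix},
\]
and the blocks of $\QQ^{(2)}_\lambda$ are
\begin{align*}
\QQ^{(2)}_{bb}&=\tfrac1{35}R_{aa}+\tfrac1{35}\ddot R_{bb}+\tfrac1{8400}\big(44R_{bb}^2+65R_{bc}R_{cb}\big),\\
\QQ^{(2)}_{bc}&=\tfrac1{20}\dot R_{ac}-\tfrac1{40}\ddot R_{bc}+\tfrac1{240}\big(R_{bb}R_{bc}-2R_{bc}R_{cc}\big),\\
\QQ^{(2)}_{cc}&=\tfrac1{20}\ddot R_{cc}+\tfrac1{240}\big(16R_{cc}^2+R_{cb}R_{bc}\big).
\end{align*}
In particular, the matrices $\QQ^{(0)},\QQ^{(1)},\QQ^{(2)}$, taken at the points of the extremal, determine the whole canonical curvature.
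\end{theorem}

\begin{remark}
In the $cc$ block, the arXiv text of \cite{contact} has the scalar $R_{bc}R_{cb}$ in place of the matrix $R_{cb}R_{bc}$. Apart from this misprint, the formulas above agree with the ones given there.
\end{remark}

\subsection{The method and earlier work}

The Hessian of $c_t$ is determined by the Jacobi fields with a given value at time $0$ that vanish at time $t$. We rescale this two-point problem to $[0,1]$, where the curvature becomes a regular perturbation of size $t^2$. The result is the exact formula
\begin{equation}\label{eq:exact}
g(\QQ_\lambda(t)v,v)=\frac{\|\bar u\|^2}{t^2}+\frac d{dt}\Big[t\,\big(K_t(\id-t^2\Pi K_t)^{-1}\bar u\,\big|\,\bar u\big)\Big].
\end{equation}
Here $(\cdot|\cdot)$ is the scalar product of $L^2([0,1],\R^{2d})$, the function $\bar u$ is an explicit polynomial of degree at most one, $\Pi$ is a fixed orthogonal projection, and $K_t$ is linear in $R$ and smooth at $t=0$. Theorem~\ref{t:A} is immediate from \eqref{eq:exact}. In Theorem~\ref{t:B}, the terms linear in $R$ are moments of polynomials, and the quadratic terms are a sum of three squares.

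The closest earlier work is \cite{contact} itself, together with the memoir \cite{memoir}. The latter establishes the expansion for general ample geodesics and, in the equiregular case, computes $\Qz_\lambda$ and $\QQ^{(0)}_\lambda$. Both works express the Hessian of the cost through the linearized flow, and we take this first step from them. The other tools also have precedents. Our integration by parts is the classical one for the index form; see \cite{BGRV} for index forms in sub-Riemannian comparison theory, and \cite{BR} for the link with linear-quadratic control problems. Synge \cite[Ch.~II]{Synge} expanded the squared distance of a spacetime by iterating the two-point problem for the Jacobi equation. Habermann \cite{Hab} used Legendre polynomials to avoid a matrix inversion for iterated Kolmogorov loops. Our contribution is formula \eqref{eq:exact} and the proof that it provides.

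\subsection{Final comments}

Two known facts are needed to give a meaning to the statements: the existence of the canonical frame and the smoothness of the cost. We state them as Propositions~\ref{p:frame} and~\ref{p:cost}, and prove them in Appendix~\ref{s:app}, so that no result of \cite{contact} or \cite{memoir} is assumed. The expression of $R$ through Tanno's connection and the Bonnet--Myers theorems of \cite{contact} are separate results, which we neither use nor reprove.

\section{Preliminaries}

Let $\sigma=\sum dp_i\wedge dx_i$ be the symplectic form of $T^*M$, so that $\sigma(\cdot,\vec H)=dH$. For a vector field $X$ along the extremal $\lambda(t)=e^{t\vec H}(\lambda)$, we write $\dot X$ for its Lie derivative along $\vec H$. Since the flow preserves $\sigma$, Leibniz's rule holds for $\sigma(X,Y)$.

A vector $\xi$ tangent to $T^*M$ is \emph{vertical} if $\pi_*\xi=0$. We identify it with a covector on $M$ by the rule $\sigma(\xi,\cdot)=\langle\xi,\pi_*\,\cdot\,\rangle$, and we define $\xi^\sharp\in\distr$ by $g(\xi^\sharp,\cdot)=\xi|_\distr$. In particular $\omega$ is a vertical field, and $\xi^\sharp=0$ exactly when $\xi$ is a multiple of $\omega$.

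\begin{lemma}\label{l:basic}
If $\xi$ is a vertical field along $\lambda(t)$, then $\pi_*\dot\xi=-\xi^\sharp$. Moreover $\dot\omega$ is vertical and $\dot\omega^\sharp=-J\dot\gamma$.
\end{lemma}

\begin{proof}
In canonical coordinates $\pi_*[\vec H,\xi]=-(\partial_p^2H)\xi=-\xi^\sharp$. Next, $\pi^*\omega(\vec H)=0$, because $\pi_*\vec H$ is horizontal. By Cartan's formula,
\[
\sigma(\dot\omega,\cdot)=\mathcal L_{\vec H}\,\pi^*\omega=d\omega(\dot\gamma,\pi_*\,\cdot\,).
\]
Thus $\dot\omega$ is the covector $d\omega(\dot\gamma,\cdot)$, which restricts to $-g(J\dot\gamma,\cdot)$ on $\distr$.
\end{proof}

\section{Jacobi fields}

\subsection{Canonical frame}\label{s:frame}

A frame $(E,F)$ along $\lambda(t)$ is \emph{Darboux} if $\sigma(E_i,E_j)=\sigma(F_i,F_j)=0$ and $\sigma(E_i,F_j)=\delta_{ij}$. We group the indices in the blocks $a,b,c$, and write $h$ for the union of $b$ and $c$. The following is the contact case of a theorem of Zelenko and Li \cite{ZL}.

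\begin{proposition}\label{p:frame}
There is a smooth Darboux frame along $\lambda(t)$, with $E$ vertical, such that
\begin{equation}\label{eq:struct}
\begin{aligned}
\dot E_a&=E_b,&\dot E_b&=-F_b,&\dot E_c&=-F_c,\\
\dot F_a&=(RE)_a,\qquad&\dot F_b&=(RE)_b-F_a,\qquad&\dot F_c&=(RE)_c,
\end{aligned}
\end{equation}
where $R(t)$ is symmetric and of the form \eqref{eq:R}. It is unique up to a common sign in the blocks $a,b$ and a constant orthogonal transformation in the block $c$.
\end{proposition}

We fix such a \emph{canonical frame}. The projections $f_i=\pi_*F_i$ form a basis of $T_{\gamma(t)}M$, and the Darboux relations say that the covectors $E_i$ are its dual basis.

\begin{lemma}\label{l:split}
The vectors $f_i$, for $i\in h$, are an orthonormal basis of $\distr_{\gamma(t)}$, and $f_b$ is parallel to $J\dot\gamma$. Hence, at $t=0$, $f_b$ spans $S^b$ and $f_c$ spans $S^c$.
\end{lemma}

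\begin{proof}
For $i,j\in h$, Lemma~\ref{l:basic} and \eqref{eq:struct} give $f_i=E_i^\sharp$, so $g(f_i,f_j)=\langle E_i,f_j\rangle=\delta_{ij}$. The covector $E_a$ annihilates these vectors, so $E_a=\rho\,\omega$ for some function $\rho$. Then $f_b=(\dot\rho\,\omega+\rho\,\dot\omega)^\sharp=-\rho J\dot\gamma$.
\end{proof}

A \emph{Jacobi field} is a solution of $\dot X=0$, that is, a field of the form $X(t)=e^{t\vec H}_*X(0)$. For $X=p\cdot E+q\cdot F$, equations \eqref{eq:struct} turn this condition into
\begin{equation}\label{eq:jacobi}
\dot q_a=q_b,\qquad\dot q_h=p_h,\qquad\dot p=-Rq-p_ae_b,
\end{equation}
where $e_b$ is the coordinate vector of index $b$.

\subsection{The two-point problem}

Let $\HH=L^2([0,1],\R^{2d})$, with elements $w=(w_b,w_c)$. For $w\in\HH$ and $t\geq0$, let $r=L_tw$ be the solution on $[0,1]$ of
\[
r_a'=t\,r_b,\qquad r_h'=-w,\qquad r(1)=0.
\]
Integrating, we find
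\begin{equation}\label{eq:L}
r_h(s)=\int_s^1w,\qquad r_a(s)=-t\int_s^1r_b,\qquad r(0)=\Big(-t\int_0^1s\,w_b\,ds,\ \int_0^1w\,ds\Big).
\end{equation}
Let $N\subset\HH$ consist of the $w$ with $w_b$ affine and $w_c$ constant, and let $\Pi$ be the orthogonal projection onto $N^\perp$. For $t>0$ the map $w\mapsto(L_tw)(0)$ has kernel $N^\perp$. It is onto $\R^{2d+1}$, since $\dim N=2d+1$.

For $v=(v_b,v_c)\in\R^{2d}$ we set
\begin{equation}\label{eq:ubar}
\bar u(s):=\big((4-6s)v_b,\ v_c\big)\in N,\qquad\text{so that}\qquad\|\bar u\|^2=4v_b^2+|v_c|^2.
\end{equation}
By \eqref{eq:L},
\begin{equation}\label{eq:flat}
(L_t\bar u)(s)=(1-s)\big(t\,s(1-s)v_b,\ (1-3s)v_b,\ v_c\big),\qquad(L_t\bar u)(0)=(0,v).
\end{equation}
Finally, we define a bounded symmetric operator $K_t$ on $\HH$ by
\begin{equation}\label{eq:K}
(K_tu|w):=\int_0^1R(ts)(L_tu)(s)\cdot(L_tw)(s)\,ds.
\end{equation}
Since $L_t$ is affine in $t$ and $R$ is smooth, $t\mapsto K_t$ is smooth in operator norm, \emph{including at $t=0$}.

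\begin{lemma}\label{l:key}
Let $t>0$ be such that $t^2\|K_t\|<1$. If $(p,q)$ solves \eqref{eq:jacobi} with $q(0)=(0,v)$ and $q(t)=0$, then
\begin{equation}\label{eq:key}
p(0)\cdot q(0)=-\frac{\|\bar u\|^2}t+t\,\big(K_t(\id-t^2\Pi K_t)^{-1}\bar u\,\big|\,\bar u\big).
\end{equation}
If $v=0$, the solution vanishes identically.
\end{lemma}

\begin{proof}
Set $u(s)=-t\,p_h(ts)$. The first two equations in \eqref{eq:jacobi} say that $q(ts)=(L_tu)(s)$. For $w\in\HH$ and $r=L_tw$, the third one gives
\[
\frac d{ds}\big[p(ts)\cdot r(s)\big]=\frac1t\,u(s)\cdot w(s)-t\,R(ts)q(ts)\cdot r(s),
\]
because the two terms $\pm t\,p_ar_b$ cancel. Integrating over $[0,1]$, we obtain
\begin{equation}\label{eq:green}
t\,p(0)\cdot(L_tw)(0)=-(u|w)+t^2(K_tu|w).
\end{equation}
The left-hand side vanishes for $w\in N^\perp$, so $\Pi u=t^2\Pi K_tu$. On the other hand, $(L_tu)(0)=(L_t\bar u)(0)$ and $\bar u\in N$, so $\Pi u=u-\bar u$. Therefore
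\[
u=(\id-t^2\Pi K_t)^{-1}\bar u,\qquad(u|\bar u)=\|\bar u\|^2,
\]
and \eqref{eq:key} is \eqref{eq:green} with $w=\bar u$. If $v=0$ then $u=0$. Since $(L_tw)(0)$ is arbitrary, \eqref{eq:green} gives $p(0)=0$, and the solution is trivial.
\end{proof}

\section{Geodesic cost and its expansion}

\subsection{The exact formula}

The regularity of the cost is described by the next statement (cf.\ \cite[Thm.~4.2]{memoir}).

\begin{proposition}\label{p:cost}
There is $\eps>0$ such that $(t,x)\mapsto c_t(x)$ is smooth on a neighbourhood of $(0,\eps)\times\{x_0\}$. On this neighbourhood $\pi(e^{t\vec H}(d_xc_t))=\gamma(t)$, and $d_{x_0}c_t=\lambda$.
\end{proposition}

We identify $\distr_{x_0}$ with $\R^{2d}$ through the orthonormal basis of Lemma~\ref{l:split}.

\begin{theorem}\label{t:exact}
Formula \eqref{eq:exact} holds for all $v\in\distr_{x_0}$ and all small $t>0$.
\end{theorem}

\begin{proof}
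Let $\xi_t\in T_\lambda(T^*M)$ be the image of $v$ under the differential at $x_0$ of the section $x\mapsto d_xc_t$. Let $(p^t,q^t)$ be the components of the Jacobi field with initial value $\xi_t$. We have $\pi_*\xi_t=v$, and Proposition~\ref{p:cost} gives $\pi_*e^{t\vec H}_*\xi_t=0$. In other words, $q^t(0)=(0,v)$ and $q^t(t)=0$.

In canonical coordinates $\xi_t=(\partial_x^2c_t(x_0)v,\,v)$. Hence $\partial_t\xi_t$ is vertical, and it is the covector $d^2_{x_0}\dot c_t(v,\cdot)$. In the canonical frame the same vector is $\partial_t[p^t(0)]\cdot E(0)$. Evaluating on $v$, we get
\[
g(\QQ_\lambda(t)v,v)=\frac d{dt}\big[p^t(0)\cdot(0,v)\big],
\]
and we conclude by Lemma~\ref{l:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
The square bracket in \eqref{eq:exact} is a quadratic form in $v$ which is smooth in $t$ up to $t=0$. Hence $\QQ_\lambda(t)$ is the sum of $t^{-2}\Qz_\lambda$ and a smooth family of symmetric operators, where $g(\Qz_\lambda v,v)=4v_b^2+|v_c|^2$ by \eqref{eq:ubar}. Lemma~\ref{l:split} identifies the eigenspaces.
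\end{proof}

\subsection{Computation of the coefficients}

\begin{proof}[Proof of Theorem~\ref{t:B}]
Expanding the inverse in \eqref{eq:exact}, we see that the square bracket is $t(K_t\bar u|\bar u)+t^3\|\Pi K_0\bar u\|^2+O(t^4)$, with a smooth remainder. Thus
\begin{equation}\label{eq:two}
g(\QQ_\lambda(t)v,v)=\frac{\|\bar u\|^2}{t^2}+\frac d{dt}\big[t(K_t\bar u|\bar u)\big]+3t^2\|\Pi K_0\bar u\|^2+O(t^3).
\end{equation}

\smallskip\noindent\emph{Step 1: the terms linear in $R$.}
Insert \eqref{eq:flat} in \eqref{eq:K}. Each block $R_{\alpha\beta}$ appears with a weight $t^j(1-s)^2\phi(s)$, where $j$ and $\phi$ are listed in the table below. By Taylor's formula, its contribution to \eqref{eq:two} is
\[
\sum_{k=0}^{2-j}\frac{j+k+1}{k!}\,m_k\,t^{j+k}R^{(k)}_{\alpha\beta}(0)+O(t^3),\qquad m_k:=\int_0^1s^k(1-s)^2\phi(s)\,ds.
\]
The moments $m_k$ follow from $\int_0^1s^k(1-s)^2ds=\frac13,\frac1{12},\frac1{30},\frac1{60},\frac1{105}$ for $k=0,\dots,4$.
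\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{c|c|c|l|l}
\alpha\beta&j&\phi&m_0,\dots,m_{2-j}&\text{contribution}\\\hline
bb&0&(1-3s)^2&\frac2{15},\ \frac1{30},\ \frac2{105}&\frac2{15}R_{bb}+\frac t{15}\dot R_{bb}+\frac{t^2}{35}\ddot R_{bb}\\
bc&0&1-3s&\frac1{12},\ -\frac1{60},\ -\frac1{60}&\frac1{12}R_{bc}-\frac t{30}\dot R_{bc}-\frac{t^2}{40}\ddot R_{bc}\\
cc&0&1&\frac13,\ \frac1{12},\ \frac1{30}&\frac13R_{cc}+\frac t6\dot R_{cc}+\frac{t^2}{20}\ddot R_{cc}\\
ac&1&s(1-s)&\frac1{20},\ \frac1{60}&\frac t{10}R_{ac}+\frac{t^2}{20}\dot R_{ac}\\
aa&2&s^2(1-s)^2&\frac1{105}&\frac{t^2}{35}R_{aa}
\end{array}
\]
The $a$-component of \eqref{eq:flat} is a multiple of $v_b$, so the rows $ac$ and $aa$ contribute to the blocks $bc$ and $bb$ of $\QQ_\lambda(t)$, respectively. This gives all the linear terms in the statement.

\smallskip\noindent\emph{Step 2: the terms quadratic in $R$.}
At $t=0$ the $a$-component of $L_t$ vanishes, and the adjoint of $\int_s^1$ is $\int_0^s$. Consider the vectors of $\R^{2d}$
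\[
y:=(R_{bb}v_b,\,R_{cb}v_b),\qquad z:=(R_{bc}v_c,\,R_{cc}v_c),
\]
with $R=R(0)$. By \eqref{eq:flat} and \eqref{eq:K},
\[
(K_0\bar u)(s)=\int_0^s(1-\theta)\big[(1-3\theta)y+z\big]d\theta=s(1-s)^2\,y+\big(s-\tfrac12s^2\big)z.
\]
The Legendre polynomials $P_1=2s-1$, $P_2=6s^2-6s+1$ and $P_3=20s^3-30s^2+12s-1$ are orthogonal on $[0,1]$ to each other and to the constants, with $\int_0^1P_k^2=\frac1{2k+1}$. We have
\[
s(1-s)^2=\tfrac1{12}-\tfrac1{20}P_1-\tfrac1{12}P_2+\tfrac1{20}P_3,\qquad s-\tfrac12s^2=\tfrac13+\tfrac14P_1-\tfrac1{12}P_2.
\]
The projection $\Pi$ removes the constant term and the $b$-component of the coefficient of $P_1$. Therefore
\begin{align*}
3\|\Pi K_0\bar u\|^2&=\frac{|5z_c-y_c|^2}{400}+\frac{|y+z|^2}{240}+\frac{3|y|^2}{2800}\\
&=\frac{44y_b^2+65|y_c|^2}{8400}+2\,\frac{y_bz_b-2\,y_c\cdot z_c}{240}+\frac{z_b^2+16|z_c|^2}{240}.
\end{align*}
By the definition of $y$ and $z$, the three fractions on the last line are the quadratic terms of $\QQ^{(2)}_{bb}$, $\QQ^{(2)}_{bc}$ and $\QQ^{(2)}_{cc}$.

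\smallskip\noindent\emph{Step 3: recovering the curvature.}
A time shift of a canonical frame is canonical, so the formulas just proved hold at each point of the extremal. Along it, $\QQ^{(0)}$ determines the functions $R_{bb}$, $R_{bc}$, $R_{cc}$, and hence their derivatives. The remaining blocks are then
\[
R_{ac}=10\,\QQ^{(1)}_{bc}+\tfrac13\dot R_{bc},\qquad R_{aa}=35\,\QQ^{(2)}_{bb}-\ddot R_{bb}-\tfrac1{240}\big(44R_{bb}^2+65R_{bc}R_{cb}\big).\qedhere
\]
\end{proof}

\appendix

\section{On the canonical frame and the regularity of the cost}\label{s:app}

For completeness we prove the two background statements. The first proof is the algorithm of \cite{ZL} in the contact case (see also \cite{LZ} and \cite[Sec.~6]{contact}). The second is the classical Hamilton--Jacobi argument.

\begin{proof}[Proof of Proposition~\ref{p:frame}]
By Lemma~\ref{l:basic}, vertical fields satisfy $\sigma(\dot\xi,\eta)=g(\xi^\sharp,\eta^\sharp)$. This form is non-negative, and its kernel is spanned by $\omega$. Set
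\[
E_a=\omega/\|J\dot\gamma\|,\qquad E_b=\dot E_a,\qquad F_b=-\dot E_b.
\]
Then $E_b$ is vertical and $\|E_b^\sharp\|=1$, so $\sigma(E_a,F_b)=0$ and $\sigma(E_b,F_b)=1$. Differentiating gives $\sigma(E_a,\dot F_b)=-1$ and $\sigma(E_b,\dot F_b)=0$. Hence the vertical vectors that are skew-orthogonal to $F_b$ and $\dot F_b$ form a smooth complement $W$ of $\spn\{E_a,E_b\}$ in the vertical space. The form above is positive definite on $W$.

Take an orthonormal frame $E_c$ of $W$, and consider the skew-symmetric matrix $\Omega=\sigma(\dot E_c,\dot E_c)$. Replacing $E_c$ by $OE_c$, with $O(t)$ orthogonal, changes $\Omega$ into $O\Omega O^*-2\dot OO^*$. Solving $\dot O=\frac12O\Omega$, we may assume $\Omega=0$. Set $F_c=-\dot E_c$, so that $\sigma(E_c,F_c)=\id$ and $\sigma(F_c,F_c)=0$. Differentiating $\sigma(E_c,E_a)=\sigma(E_c,E_b)=\sigma(E_c,F_b)=0$ shows that $F_c$ is skew-orthogonal to $E_a,E_b,F_b$.

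The Darboux relations now determine $F_a$ up to adding a multiple of $E_a$. Since $\sigma(\dot F_b,E_a)=1$, exactly one choice satisfies $\sigma(\dot F_b,F_a)=0$. The first line of \eqref{eq:struct} holds by construction. Differentiating the Darboux relations gives the second, with $R=\sigma(\dot F,F)$ symmetric and $R_{ab}=0$.

Conversely, in any canonical frame $E_a=\pm\omega/\|J\dot\gamma\|$, by the proof of Lemma~\ref{l:split}. By \eqref{eq:struct}, $E_c$ is an orthonormal frame of $W$ with $\Omega=0$, so it is fixed up to a constant $O$. The other vectors are then determined as above.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cost}]
We work in a chart around $x_0$. For $\mu=(p,x)$ near $\lambda$, write $\gamma_\mu(t)=\pi(e^{t\vec H}(\mu))$. The method of characteristics gives a smooth solution $S_p$ of
\[
\partial_tS+H(dS)=0,\qquad S(0,x')=p\cdot x',
\]
on $[0,\eps]\times V$, where $\eps>0$ and the neighbourhood $V$ of $x_0$ do not depend on $\mu$. Shrinking $\eps$ and the range of $\mu$, we may assume that horizontal curves issuing from $x$ and not longer than $\gamma_\mu|_{[0,\eps]}$ stay in $V$. For $t\leq\eps$, every horizontal curve $\zeta:[0,t]\to V$ satisfies
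\begin{equation}\label{eq:calib}
S_p(t,\zeta(t))-p\cdot\zeta(0)=\int_0^t\big(\langle dS_p,\dot\zeta\rangle-H(dS_p)\big)\leq\frac12\int_0^t\|\dot\zeta\|^2,
\end{equation}
with equality for the characteristic $\gamma_\mu$. Thus $\gamma_\mu|_{[0,t]}$ minimizes energy, and hence length, and $\frac1{2t}\dist^2(x,\gamma_\mu(t))=tH(\mu)$.

Take $\eps$ so small that Lemma~\ref{l:key}, whose proof does not involve the cost, applies for $0<t<\eps$. Its last assertion says that $T^*_{x_0}M\ni\mu\mapsto\gamma_\mu(t)$ has invertible differential at $\lambda$. Near each point of $(0,\eps)\times\{x_0\}$, the implicit function theorem gives a smooth $\mu(t,x)\in T_x^*M$ with $\gamma_{\mu(t,x)}(t)=\gamma(t)$ and $\mu(t,x_0)=\lambda$. Hence $c_t(x)=-tH(\mu(t,x))$ is smooth.

Finally, fix $(t,x)$ and write $\mu(t,x)=(p,x)$. For $x'$ near $x$, inequality \eqref{eq:calib} with $\zeta=\gamma_{\mu(t,x')}$ reads $c_t(x')-p\cdot x'\leq-S_p(t,\gamma(t))$, with equality at $x'=x$. Therefore $d_xc_t=\mu(t,x)$, which gives the remaining claims.
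\end{proof}

\end{document}
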